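# A short proof of the Dijkgraaf–Witten and Mason–Ng theorems on pointed orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gannon and Riesen determined the orbifolds of a pointed vertex operator algebra (VOA) by a finite group that fixes every simple module, and showed that all the categorical possibilities occur. This proves the Mason–Ng conjecture and contains the Dijkgraaf–Witten conjecture. We give a simpler proof of both directions. The categorical structure theorem follows directly from the two hexagon identities, with no counting of simple objects or dimensions. The realization theorem is proved without the Evans–Gannon reconstruction theorem, which it recovers as a special case.

## 1. Results

Groups are finite and categories are over $\mathbb C$. A fusion category is *pointed* if its simple objects are invertible. A VOA is *strongly rational* if it is simple, self-dual, of CFT type, rational and $C_2$-cofinite. We write $\mathcal Z$ for the Drinfeld centre and $D^\omega(\Gamma,A)$ for Mason and Ng's quotient of the twisted double. Definitions are recalled in §2.

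**Theorem 1.** Let $\mathcal A$ be a nondegenerate pointed braided fusion category with group of simple objects $A$. Let $\mathcal D$ be a braided $G$-crossed extension of $\mathcal A$ with $g(a)\cong a$ for all $g\in G$ and $a\in A$.

* **(a)** $\mathcal D\simeq\mathrm{Vec}_\Gamma^\omega$ for a central extension $1\to A\to\Gamma\to G\to1$ and a 3-cocycle $\omega$ extending that of $\mathcal A$.
* **(b)** $\mathcal A^{\rm rev}$ embeds in $\mathcal Z(\mathcal D)$ with centralizer $\mathcal D^G$, and $\mathcal Z(\mathcal D)\simeq\mathcal D^G\boxtimes\mathcal A^{\rm rev}$ as braided categories.
* **(c)** $\mathcal D^G\simeq\operatorname{Rep}D^\omega(\Gamma,A)$ as braided categories.
* **(d)** Conversely, every nondegenerate $\operatorname{Rep}D^\omega(\Gamma,A)$ arises in this way, with the given $\Gamma$, $A$ and $\omega$.

**Theorem 2.** Let $V$ be strongly rational, with $\operatorname{Mod}V$ pointed with group $A$. Suppose $G\le\operatorname{Aut}V$ fixes each simple module up to isomorphism and $V^G$ is strongly rational. Then, for $\Gamma$ and $\omega$ as above,

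$$\operatorname{TwMod}_GV\simeq\mathrm{Vec}_\Gamma^\omega,\qquad \operatorname{Mod}V^G\simeq\operatorname{Rep}D^\omega(\Gamma,A),$$

$$\mathcal Z(\mathrm{Vec}_\Gamma^\omega)\simeq\operatorname{Mod}V^G\boxtimes(\operatorname{Mod}V)^{\rm rev}.$$

In particular, if $V$ is holomorphic ($A=1$), then $\operatorname{Mod}V^G\simeq\mathcal Z(\mathrm{Vec}_G^\omega)$.

For the converse, Gannon and Riesen assume that all finite orbifolds of strongly rational VOAs are strongly rational. We need only this case:

**(R)** If a group $P$ acts on $H=V_{E_8}^{\otimes|P|}$ by the regular permutation action, then $H^P$ is strongly rational.

This is known for solvable $P$ [CM]. A recent preprint [Ri] supplies it for all $P$, but we do not rely on that.

**Theorem 3.** Assume (R), or that $G$ is solvable. For every $\mathcal D$ in Theorem 1 there is a VOA $V$ with a faithful $G$-action such that $V$ and $V^G$ are strongly rational and

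$$\operatorname{Mod}V\simeq\mathcal A,\qquad\operatorname{TwMod}_GV\simeq\mathcal D,\qquad\operatorname{Mod}V^G\simeq\mathcal D^G.$$

By Theorem 1(d), this realizes every modular $\operatorname{Rep}D^\omega(\Gamma,A)$ by a pointed orbifold, and every $\mathcal Z(\mathrm{Vec}_G^\omega)$ by a holomorphic one. As in [GR], we use the spherical structures with positive dimensions. Braided equivalences are then equivalences of modular categories.

### Previous proofs and what is new

The holomorphic case was conjectured in [DW, DPR], treated categorically by Kirillov [Ki], and proved for VOAs by Dong, Ng and Ren [DNR] using minimal modular extensions. Evans and Gannon [EG] realized all twisted doubles. The pointed case was conjectured by Mason and Ng [MN2] and proved by Gannon and Riesen [GR], whose proof is the simplest I know. Theorems 1–3 contain Theorems 3.1, 3.2, 4.1 and 4.2, Corollary 4.1 and Conjecture 2 of [GR].

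The statements are therefore known. What is new is a proof that dispenses with the following inputs.

| Step | Used in [GR] | Used here |
|---|---|---|
| $\mathcal D$ is pointed | The rank formula [Bi] and equality of the dimensions of graded components [ENO] | One scalar monodromy |
| The centre factorizes | The theorem on centres of module categories of étale algebras [DMNO, Cor. 3.30] | Cancelling an invertible object |
| The quasi-Hopf algebra | Naidu's classification [Na] and an appendix comparing cocycle data | One element read off from the previous step |
| Realization | [EG], which uses a classification of local extensions of twisted doubles, the cohomology of symmetric groups and an eight-term exact sequence | A tensor power, one cochain and one twisted group algebra |

Theorem 1(a),(b) is proved from the definitions. The general results used elsewhere are stated in §2, §4 and §5.

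Several of the ideas have precedents.

* Distinguishing defects by their monodromy with invariant anyons is familiar in physics [BBCW, THF].
* Describing a centre by equivariant objects is standard for $A=1$; see [Ki], and [GNN] for graded categories.
* The plan of extending a permutation orbifold comes from [EG], and the final gluing with a lattice VOA comes from [GR].
* Multiplicativity of the cocycle under tensor products of VOAs appears in [DNR].
* Step 2 of §5 is the usual dimension shift (compare [Ta]). Step 3 proves directly a special case of a theorem of Schauenburg [Sch].

## 2. Definitions

We write $XY$ for $X\otimes Y$. We suppress associators and the coherence isomorphisms of group actions.

**Crossed categories.** A *braided $G$-crossed* fusion category is a graded fusion category $\mathcal D=\bigoplus_{g\in G}\mathcal D_g$ with two further structures. The first is an action of $G$ by tensor autoequivalences, with $g(\mathcal D_h)\subset\mathcal D_{ghg^{-1}}$. The second is a $G$-equivariant family of natural isomorphisms $c_{X,Y}:XY\to g(Y)X$, for $X\in\mathcal D_g$, satisfying

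$$c_{XX',Y}=(c_{X,g'(Y)}\otimes1)(1\otimes c_{X',Y})\qquad(X'\in\mathcal D_{g'}),\tag{1}$$

$$c_{X,YY'}=(1\otimes c_{X,Y'})(c_{X,Y}\otimes1).\tag{2}$$

It is an *extension* of the braided category $\mathcal D_1$ if every $\mathcal D_g$ is nonzero.

When $\mathcal D_1=\mathcal A$ is pointed, $c_{b,a}c_{a,b}$ is a scalar $\beta(a,b)$ for $a,b\in A$. Nondegeneracy of $\mathcal A$ means that the symmetric bicharacter $\beta$ is nondegenerate.

The *equivariantization* $\mathcal D^G$ consists of objects $Y$ with isomorphisms $u_g:g(Y)\to Y$ such that $u_{gh}=u_g\circ g(u_h)$. Its braiding $XY\to YX$ is $(u_g\otimes1)c_{X,Y}$ on the degree $g$ part of $X$. The objects lying over multiples of $\mathbf 1$ form a copy of $\operatorname{Rep}G$.

For the converse statements only, we use the inverse construction [DGNO, Thm. 4.44, Prop. 4.56]:

**(D)** If a braided fusion category contains $\operatorname{Rep}G$, its modules over the function algebra $\operatorname{Fun}(G)$ form a braided $G$-crossed category. This construction is inverse to equivariantization. Moreover, $\mathcal D^G$ is nondegenerate if and only if $\mathcal D_1$ is nondegenerate and every $\mathcal D_g$ is nonzero.

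**Centres.** An object of $\mathcal Z(\mathcal D)$ is an object $Y$ with a *half-braiding*: natural isomorphisms $\sigma_X:XY\to YX$ such that $\sigma_{XX'}=(\sigma_X\otimes1)(1\otimes\sigma_{X'})$. The braiding $XY\to YX$ of $\mathcal Z(\mathcal D)$ is the half-braiding of $Y$.

**Twisted doubles.** The quasi-Hopf algebra $D^\omega(\Gamma)$ has basis $e_\delta\otimes\gamma$, with $\delta,\gamma\in\Gamma$. We normalize $\omega$ as in [MN1]; the other common convention inverts it. Then $\operatorname{Rep}D^\omega(\Gamma)=\mathcal Z(\mathrm{Vec}_\Gamma^\omega)$ [Maj]. Here $e_\delta$ projects onto degree $\delta$, and for $x$ of degree $\gamma$ the half-braiding is

$$x\otimes y\longmapsto(\gamma\cdot y)\otimes x,\qquad\gamma\cdot y=\sum_\delta(e_\delta\otimes\gamma)y.\tag{3}$$

Let $A\le\Gamma$ be central. A *Mason–Ng datum* is a homomorphism $a\mapsto z_a$ from $A$ to the central group-like elements of $D^\omega(\Gamma)$, of the form $z_a=\sum_\delta t_a(\delta)e_\delta\otimes a$. It defines

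$$D^\omega(\Gamma,A)=D^\omega(\Gamma)/(z_a-1:a\in A).$$

This is the cleft extension $\mathbb C^\Gamma_\omega\#\mathbb C[\Gamma/A]$ of [MN1, §§3–4]. Indeed, the surjection onto that algebra constructed there sends each $z_a$ to $1$, and our quotient has dimension at most $|\Gamma|\,|\Gamma/A|$.

## 3. Proof of Theorem 1

### (a) Every simple object is invertible

Fix $g\in G$, $a\in A$ and an isomorphism $\varphi:g(a)\to a$. For simple $X\in\mathcal D_g$ the object $aX$ is simple, so

$$m(X)=(\varphi\otimes1)\,c_{X,a}\,c_{a,X}:aX\to aX$$

is a nonzero scalar. By naturality it depends only on the isomorphism class of $X$. For $b\in A$, equations (1) and (2) give

$$m(Xb)=(\varphi\otimes1)(c_{X,a}\otimes1)(1\otimes c_{b,a}c_{a,b})(c_{a,X}\otimes1)=\beta(a,b)\,m(X).$$

So $Xb\cong X$ forces $\beta(a,b)=1$ for every $a$, and hence $b=1$.

Now $X^*X$ lies in $\mathcal A$, and $b$ occurs in it with multiplicity $\dim\operatorname{Hom}(Xb,X)$. Thus $X^*X\cong\mathbf 1$. The same applies to $X^*$, so $X$ is invertible.

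The simple objects therefore form a group $\Gamma$, and $\mathcal D\simeq\mathrm{Vec}_\Gamma^\omega$ with $\omega$ given by the associator. The degree map $\Gamma\to G$ is onto with kernel $A$. The isomorphisms $c_{a,X}:aX\to Xa$ show that $A$ is central.

### (b) Half-braidings are equivariant structures

Let $X$ be simple, of class $\gamma\in\Gamma$ and degree $g$. Since $X$ is invertible, every isomorphism $\sigma_X:XY\to YX$ has the form

$$\sigma_X=(u_\gamma\otimes1_X)\,c_{X,Y}\tag{4}$$

for a unique isomorphism $u_\gamma:g(Y)\to Y$. By semisimplicity, natural families $\sigma$ correspond to arbitrary families $(u_\gamma)_{\gamma\in\Gamma}$. For $X'$ of class $\gamma'$, naturality of $c$ and (1) give

$$(\sigma_X\otimes1)(1\otimes\sigma_{X'})=\bigl((u_\gamma\circ g(u_{\gamma'}))\otimes1\bigr)\,c_{XX',Y}.$$

So $\sigma$ is a half-braiding exactly when $u_{\gamma\gamma'}=u_\gamma\circ g(u_{\gamma'})$. This correspondence respects morphisms by naturality of $c$, and tensor products by (2). Thus

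$$\mathcal Z(\mathcal D)=\mathcal D^\Gamma,$$

where $\Gamma$ acts through $G$. The full subcategory on which $u_a=1$ for all $a\in A$ is $\mathcal D^G$, and (4) is precisely its braiding.

For $a\in\mathcal A$, put $\bar a=(a,c_{a,-}^{-1})$. By (1), (2) and naturality, $a\mapsto\bar a$ is a fully faithful braided tensor functor $\mathcal A^{\rm rev}\to\mathcal Z(\mathcal D)$. For $a\in A$, the double braiding on $Y\bar a$ is

$$\sigma_a\,c_{a,Y}^{-1}=u_a\otimes1.\tag{5}$$

Hence the centralizer of $\mathcal A^{\rm rev}$ is $\mathcal D^G$.

Equation (5) also shows that $u_a$ is a morphism in $\mathcal Z(\mathcal D)$. On a simple $Y\in\mathcal Z(\mathcal D)$, the map $a\mapsto u_a$ is therefore a character of $A$. Replacing $Y$ by $Y\bar b$ multiplies this character by $\beta(-,b)^{-1}$, so exactly one $b\in A$ has $Y\bar b\in\mathcal D^G$.

The tensor product functor $\mathcal D^G\boxtimes\mathcal A^{\rm rev}\to\mathcal Z(\mathcal D)$ is thus bijective on simple objects, and so is an equivalence. It is braided because the two factors centralize each other.

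### (c) The quasi-Hopf algebra

Identify $\mathcal D$ with $\mathrm{Vec}_\Gamma^\omega$. On the degree $\delta$ part of $Y$, the map $c_{a,Y}$ is a scalar $\lambda_a(\delta)$ times the flip. By (3) and (5), $u_a$ is the action of

$$z_a=\sum_\delta\lambda_a(\delta)^{-1}e_\delta\otimes a.$$

Each $u_a$ is a module map, so $z_a$ is central. On a tensor product $u_a$ acts as $u_a\otimes u_a$, so $z_a$ is group-like. Finally, $u_{ab}=u_au_b$ gives $z_{ab}=z_az_b$.

Hence $z$ is a Mason–Ng datum. By (b), $\mathcal D^G$ consists of the modules on which every $z_a$ acts as $1$, which is $\operatorname{Rep}D^\omega(\Gamma,A)$. The datum also records the braiding of $\mathcal A$, namely $c_{a,b}=\lambda_a(b)$.

### (d) The converse

Let $Q=D^\omega(\Gamma,A)$ and $G=\Gamma/A$. The $Q$-modules supported at $1\in\Gamma$ form $\operatorname{Rep}G$. By (D), $\operatorname{Rep}Q\simeq\mathcal D^G$, where $\mathcal D$ is the category of $\operatorname{Fun}(G)$-modules in $\operatorname{Rep}Q$. Also by (D), $\mathcal D$ is an extension of a nondegenerate category $\mathcal D_1$.

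The algebra $Q$ is $G$-graded, with $Q_1=\mathbb C^\Gamma_\omega$ and a unit in each degree. An object of $\mathcal D$ is just a $G$-graded $Q$-module $M$, and the tensor product is $\bigoplus_gM_g\otimes N_g$. So $M\mapsto M_1$ is a tensor equivalence $\mathcal D\to\operatorname{Rep}Q_1=\mathrm{Vec}_\Gamma^\omega$.

By (3), the monodromy of a vector of degree $\gamma$ with $\operatorname{Rep}G$ is the action of $\gamma A$. Hence $\mathcal D_1$ is the part supported on $A$. Finally, for simple $X\in\mathcal D_g$ we have $g(a)X\cong Xa\cong aX$, so $g(a)\cong a$. ∎

## 4. Proof of Theorem 2

The passage to VOAs uses the general orbifold dictionary, as in [GR]. It holds whether or not $V$ is pointed, and it supplies the tensor structures in the statement of Theorem 2.

**(O)** The module category of a strongly rational VOA is modular [Hu]. Suppose $V$ and $V^G$ are strongly rational. Then $\mathcal D=\operatorname{TwMod}_GV$ is the category of modules over the algebra $V$ in $\operatorname{Mod}V^G$. It is a braided $G$-crossed fusion category, $\mathcal D_g$ consists of the $g$-twisted modules, and $\mathcal D_1=\operatorname{Mod}V$. There is a braided equivalence $\operatorname{Mod}V^G\simeq\mathcal D^G$ taking $V$ to $\operatorname{Fun}(G)$. See [Mc, Thms. 4.15, 4.17], following [Ki, Mü].

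To apply Theorem 1, we only need every $\mathcal D_g$ to be nonzero. The set $N=\{g:\mathcal D_g\ne0\}$ is a normal subgroup of $G$. The double braiding of $\rho\in\operatorname{Rep}G$ with an object of $\mathcal D^G$ is $\rho(g)$ on the degree $g$ part. So $\operatorname{Rep}(G/N)$ centralizes all of the modular category $\mathcal D^G$, which forces $N=G$. ∎

## 5. Proof of Theorem 3

Call a strongly rational VOA $W$ *positive* if each simple module other than $W$ has positive lowest weight. Its categorical dimensions are then positive [DJX], so its twist is determined by its braiding. Call a braided category *realizable* if it is equivalent to $\operatorname{Mod}W$ for a positive $W$.

An algebra $B$ is *condensable* if it is commutative and separable, has trivial twist, and satisfies $\operatorname{Hom}(\mathbf 1,B)=\mathbb C$. A $B$-module is *local* if its action is unchanged by the double braiding.

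We use four standard facts about VOAs.

* **(V1)** $\operatorname{Mod}(W\otimes W')\simeq\operatorname{Mod}W\boxtimes\operatorname{Mod}W'$ for strongly rational $W,W'$ [CKM2]. So products of realizable categories are realizable.
* **(V2)** For positive $W$, a condensable algebra $B$ in $\operatorname{Mod}W$ is a strongly rational VOA extending $W$. Its braided module category is the category of local $B$-modules, and its algebra automorphisms are VOA automorphisms [KO, HKL, CKM1]. It is again positive, since $\operatorname{Hom}_W(W,M)=\operatorname{Hom}_B(B,M)$.
* **(V3)** Every finite metric group is the discriminant form of a positive definite even lattice [Ni]. So $\mathcal A$ is realizable by a lattice VOA [DL].
* **(V4)** For a permutation with cycle lengths $k_i$, the simple twisted $V_{E_8}^{\otimes n}$-module has lowest weight $\frac13\sum_i(k_i-k_i^{-1})$ [BDM].

### Step 1. Untwisted doubles are realizable

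Let $P$ be a group of order $n$, and let $H$ be as in (R). Every simple $H^P$-module embeds in a simple $s$-twisted $H$-module for some $s\in P$. For $s\ne1$ all weights are positive by (V4). For $s=1$ the module is $H$, whose weight zero space is spanned by the vacuum. So $H^P$ is positive. By Theorem 2, $\operatorname{TwMod}_PH\simeq\mathrm{Vec}_P^\alpha$ for some $\alpha$, which we do not need to compute.

Let $P^n$ act on $U=H^{\otimes n}$. The fixed points are $(H^P)^{\otimes n}$, so (O) and (V1) give

$$\operatorname{TwMod}_{P^n}U\simeq(\mathrm{Vec}_P^\alpha)^{\boxtimes n}.$$

Let $\Delta\cong P$ be the diagonal subgroup. Then $U^\Delta$ is the extension of $U^{P^n}$ given by $\operatorname{Fun}(P^n/\Delta)$, so it is positive by (V2). Also by (V2), tensor products over $U$ are the same whether formed from $U^\Delta$-modules or from $U^{P^n}$-modules. Thus $\operatorname{TwMod}_\Delta U$ is the tensor subcategory of diagonal degrees.

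Its cocycle is $\alpha^n$, which is a coboundary because $n$ annihilates $H^3(P,\mathbb C^\times)$. Theorem 2 now gives $\operatorname{Mod}U^\Delta\simeq\mathcal Z(\mathrm{Vec}_P)$.

### Step 2. A finite cover trivializes the cocycle

Write $\mathcal D=\mathrm{Vec}_\Gamma^\omega$. Since $[\omega]$ has finite order and $\mathbb C^\times$ is divisible, we may take $\omega$ normalized with values in a finite group $\mu$ of roots of unity.

Let $M$ be the group of functions $\Gamma\to\mu$, with action $(\gamma f)(x)=f(x\gamma)$. It contains $\mu$ as the constants. Define an $M$-valued 2-cochain by

$$\kappa(\gamma,\delta)(x)=\omega(x,\gamma,\delta).$$

The cocycle identity for $\omega$ says exactly that $d\kappa=\omega$. So $\kappa$ is a 2-cocycle modulo $\mu$, and it defines a finite extension $p:P\to\Gamma$ with abelian kernel $K=M/\mu$.

An extension splits when pulled back to itself. Hence $p^*\kappa=\psi\cdot d\eta$ for some $\eta:P\to M$ and $\psi:P\times P\to\mu$. Applying $d$ gives $p^*\omega=d\psi$.

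Consequently there are simple objects $X_s\in\mathcal D$ of class $p(s)$, for $s\in P$, with $X_1=\mathbf 1$ and *associative* identifications $X_sX_t=X_{st}$.

If $G$ is solvable then so is $P$, and (R) holds for $P$ by [CM].

### Step 3. The centre of $\mathcal D$ is realizable

An object of $\mathcal Z(\mathrm{Vec}_P)$ is a $P$-graded space with a $P$-action in which $s$ sends degree $t$ to degree $sts^{-1}$. For $y$ of degree $t$, the braiding is $y\otimes y'\mapsto(t\cdot y')\otimes y$ and the twist is $y\mapsto t\cdot y$. We show that $\mathcal Z(\mathcal D)$ is the category of local modules over a condensable algebra in $\mathcal Z(\mathrm{Vec}_P)$.

*The algebra.* For $Y\in\mathcal D$, form the graded space

$$R(Y)=\bigoplus_{t\in P}\operatorname{Hom}(X_t,Y).$$

Tensoring morphisms gives associative products $R(Y)\otimes R(Y')\to R(YY')$, written $yy'$. Let $i_s\in R(X_s)$ be the identity morphism. Since $X_s$ is invertible, multiplication by $i_s$ on either side is bijective.

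Put $B=R(\mathbf 1)$. It is a twisted group algebra of $K$, so its nonzero homogeneous elements are invertible and every graded right $B$-module has a homogeneous basis. The module $R(X_s)$ is free on $i_s$, and $R(X_s)\cong R(X_t)$ exactly when $p(s)=p(t)$. So $R$ is an equivalence from $\mathcal D$ to graded right $B$-modules. Taking $Y=X_s$ also shows that multiplication is an isomorphism

$$R(Y)\otimes_BR(Y')\cong R(YY').\tag{6}$$

The rule $i_sb=(s\cdot b)i_s$ defines an action of $P$ that makes $B$ an algebra in $\mathcal Z(\mathrm{Vec}_P)$. Composing the rule for $t$ with a morphism $y:X_t\to Y$ gives

$$yb=(t\cdot b)\,y.\tag{7}$$

*Half-braidings.* Given isomorphisms $\sigma_s:X_sY\to YX_s$, define operators on $R(Y)$ by

$$\sigma_s\circ(i_sy)=(s\cdot y)\,i_s.\tag{8}$$

Since $R$ is an equivalence, (8) is a bijection between isomorphisms $\sigma_s$ and invertible operators that send degree $t$ to $sts^{-1}$ and satisfy $s\cdot(yb)=(s\cdot y)(s\cdot b)$. The identity $\sigma_{st}=(\sigma_s\otimes1)(1\otimes\sigma_t)$ says that these operators form a $P$-action. So multiplicative families $(\sigma_s)$ are exactly the ways of making $R(Y)$ a $B$-module in $\mathcal Z(\mathrm{Vec}_P)$.

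Such a family is a half-braiding precisely when it is natural in $X_s$. Every morphism $X_s\to X_t$ has the form $bi_t$ with $b\in B$. By multiplicativity, it suffices to test naturality on morphisms $b:X_k\to\mathbf 1$, where it reads $(1_Y\otimes b)\sigma_k=b\otimes1_Y$. By (8), this means

$$(k\cdot y)\,b=by\qquad(k\in K,\ b\in B_k,\ y\in R(Y)).\tag{9}$$

We claim that (9) is locality. For $y$ of degree $t$, the double braiding sends $y\otimes b$ to $(k\cdot y)\otimes b'$, where $b'=t\cdot b$ and $k$ is the degree of $b'$. Locality says $(k\cdot y)b'=yb$, and $yb=b'y$ by (7). This proves the claim.

*Condensability.* For $Y=\mathbf 1$, equation (9) says that $B$ is commutative. Taking $y=b$ gives $k\cdot b=b$, so its twist is trivial. Also $B_1=\mathbb C$. For nonzero $b_k\in B_k$, the separability element $|K|^{-1}\sum_kb_k\otimes b_k^{-1}$ has degree $1$. It is independent of the choice of the $b_k$, and hence $P$-invariant. So $B$ is condensable.

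*The equivalence.* We have shown that $R$ is an equivalence from $\mathcal Z(\mathcal D)$ to local $B$-modules. By (9), the left $B$-action in (6) is the one induced by the braiding. By (8), $s\cdot(yy')=(s\cdot y)(s\cdot y')$. So (6) makes $R$ a tensor functor. It is braided because, for $y$ of degree $t$, naturality of the half-braiding $\sigma'$ of $Y'$ gives

$$\sigma'_Y\circ(yy')=(t\cdot y')\,y.$$

By Step 1 and (V2), $\mathcal Z(\mathcal D)$ is realizable.

### Step 4. The VOA and its group action

By Step 3, (V1), (V3) and Theorem 1(b), the category

$$\mathcal Z(\mathcal D)\boxtimes\mathcal A\simeq\mathcal D^G\boxtimes(\mathcal A^{\rm rev}\boxtimes\mathcal A)$$

is realizable. The objects $\bar a\boxtimes a$ have trivial self-braiding, so their sum is a condensable algebra in $\mathcal A^{\rm rev}\boxtimes\mathcal A$. Its local modules form $\mathrm{Vec}$, because the diagonal of $A\times A$ is its own orthogonal complement. By (V2), $\mathcal D^G\simeq\operatorname{Mod}W$ for a positive $W$.

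Let $V$ be the extension of $W$ given by $\operatorname{Fun}(G)\in\operatorname{Rep}G\subset\mathcal D^G$. Translations give a faithful action of $G$ on this algebra, and the invariants are the unit object. So $G\le\operatorname{Aut}V$ and $V^G=W$.

By (O), $\operatorname{TwMod}_GV$ is the category of $\operatorname{Fun}(G)$-modules in $\mathcal D^G$. By (D), this is $\mathcal D$ as a braided $G$-crossed category. In particular, $\operatorname{Mod}V\simeq\mathcal D_1=\mathcal A$. ∎
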